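# Singular Locus of the Potts Model on Cyclic and Möbius Strips of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the accumulation set $\mathcal B$ of the complex-temperature zeros of the $q$-state Potts partition function on cyclic and Möbius strips of the square lattice of arbitrary width $L$. For every complex $q\ne0,1$ we prove that, in a disc about zero temperature whose radius does not depend on $L$, this locus consists of exactly $2L$ arcs, which fill the disc as $L\to\infty$. This establishes behavior that Shrock inferred from his exact solution for ladder graphs. For every real $q>1$ we then treat all non-critical ferromagnetic temperatures. The locus avoids the disordered phase. It approaches each point $K$ of the ordered phase at a distance asymptotic to $\pi/(2L\sigma'(K))$, where $\sigma$ is the interface tension. For strips of length $m=e^{\alpha L+o(L)}$, zeros accumulate at a non-critical coupling $K>0$ if and only if $K$ is in the ordered phase and $\sigma(K)\le\alpha$.

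## I. INTRODUCTION

The partition function of the $q$-state Potts model on a graph $G=(V,E)$, at reduced coupling $K=J/k_BT$, can be written as [1]

$$Z(G,q,v)=\sum_{A\subseteq E}q^{k(A)}v^{|A|},\tag{1.1}$$

where $k(A)$ is the number of components of $(V,A)$. We use the variables

$$v=e^K-1,\qquad u=e^{-K},\qquad t=\frac1v=\frac u{1-u}.\tag{1.2}$$

Let $G_{L,m}$ be the strip of the square lattice of width $L\ge2$ and length $m$, with free transverse and cyclic or Möbius longitudinal boundary conditions. For fixed $q$, let $\mathcal B(L)$ be the accumulation set of the zeros of $u^{|E|}Z$ as $m\to\infty$. We write $\mathcal B_u(L)$ or $\mathcal B_K(L)$ to indicate the variable.

Shrock [2] calculated $Z$ for $L=2$ and determined $\mathcal B(2)$. He found four branches meeting at $u=0$, and six for the Ising strip of width three. From this he inferred that width $L$ gives $2L$ branches at the angles $(2j+1)\pi/2L$, that the zeros become dense near $u=0$ as $L\to\infty$, and that the correlation length behaves as $q^{-1}e^{LK}$.

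Chang and Shrock solved the case $L=3$ and found the general structure of $Z$, a sum of $\binom{2L}{L}$ powers of algebraic functions [3]. Jacobsen, Richard and Salas [4] computed the loci for $L\le4$ at several values of $q$. They made conjectures about $L\to\infty$, among them that the zeros become dense in large parts of the plane. These determinations proceed one width at a time, apart from $q=2$, where the free-fermion solution [5] is available.

At real temperature, the exponentially small splitting of the leading eigenvalues of an ordered strip is known to be governed by the interface tension. This was discussed by Privman and Fisher [6] and proved at low temperature by Borgs and Imbrie [7]. For the hard-core model on tori, de Boer, Buys, Peters and Regts [8] showed that the zeros can depend strongly on the aspect ratio.

For $q>1$ the square-lattice model has its transition at $K_c=\ln(1+\sqrt q)$ [9]. For $K>K_c$, let $\phi_\infty$ be the random-cluster measure on $\mathbb Z^2$ at the dual parameter $p/(1-p)=q/v$, which is subcritical. The interface tension in an axis direction is

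$$\sigma(K)=-\lim_{n\to\infty}\frac1n\ln\phi_\infty\big(0\leftrightarrow(0,n)\big)>0.\tag{1.3}$$

D'Alimonte and Gassmann [10] proved that $\sigma$ is real-analytic, and Lemma 4 below shows that $\sigma'>0$.

We prove three results, each for both longitudinal boundary conditions.

**Theorem 1.** *Let $q\in\mathbb C\setminus\{0,1\}$. There are $r,C>0$, depending only on $q$, such that for every $L\ge2$ the locus in the disc $|u|<r$ is $\mathcal B_u(L)=\{\operatorname{Re}h_L=0\}$, where*

$$h_L=q\,u^L e^{Lg_L(u)},\qquad g_L\ \text{analytic},\quad |g_L(u)|\le C|u|.\tag{1.4}$$

*It consists of exactly $2L$ analytic arcs joining $u=0$ to the boundary of the disc. They leave the origin at the angles $[(2j+1)\pi/2-\arg q]/L$. Every point $u$ of the disc is within $\pi|u|/L$ of the locus.*

**Theorem 2.** *Let $q>1$ and $K>K_c$. There is a disc about $K$, independent of $L$, in which $\mathcal B_K(L)=\{\operatorname{Re}h_L=0\}$ for all large $L$. The function $h_L$ is analytic, and as $L\to\infty$,*

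$$h_L(K)=e^{-L\sigma(K)+o(L)},\qquad \frac{h_L(K+\zeta/L)}{h_L(K)}\to e^{-\sigma'(K)\zeta}\tag{1.5}$$

*locally uniformly in $\zeta\in\mathbb C$. Moreover:*

*(a) The sets $L(\mathcal B_K(L)-K)$ converge locally to the union of the lines $\operatorname{Im}\zeta=(2j+1)\pi/(2\sigma'(K))$, $j\in\mathbb Z$. In particular,*

$$\operatorname{dist}\big(K,\mathcal B_K(L)\big)\sim\frac{\pi}{2L\sigma'(K)}.\tag{1.6}$$

*(b) The set $\mathcal B_\infty$ of accumulation points of the loci $\mathcal B_K(L)$ as $L\to\infty$ has planar Lebesgue density one at $K$.*

**Theorem 3.** *Let $q>1$. Consider strips with $L\to\infty$, $m\ge L$ and $L^{-1}\ln m\to\alpha\in[0,\infty]$. Let $K>0$ and $K\ne K_c$. If $K>K_c$ and $\sigma(K)\le\alpha$, the distance from $K$ to the nearest zero of $Z$ tends to $0$. Otherwise a fixed disc about $K$ is eventually free of zeros.*

Theorem 1 proves the inferences of [2] about the branches, their density and the correlation length. Theorems 2 and 3 are non-perturbative and hold arbitrarily close to $K_c$. We know of no earlier proof of these statements for $q\neq2$.

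## II. SOME GENERAL CONSIDERATIONS

### A. Dual form of $Z$

Let $G^*$ have one vertex in each square of $G=G_{L,m}$, called a *site*, and one further vertex $w$ for the whole exterior. Each edge of $G$ is identified with the edge of $G^*$ that crosses it. The sites lie at heights $1,\dots,L-1$, and edges to $w$ end at height $0$ or $L$. On the Möbius strip, heights and sides refer to the infinite strip that covers it. For $\omega\subseteq E$, let $c(\omega)$ be the number of independent circuits of $\omega$ in $G^*$.

Fix a circuit $\Gamma$ of $G$ that goes once around the strip. Call $\omega$ *blocking* if it contains a circuit of $G^*$ that crosses $\Gamma$ an odd number of times.

Modulo 2, the squares and $\Gamma$ span the cycle space of $G$. An edge set is therefore a cut of $G$ exactly when it is a sum of circuits of $G^*$ and crosses $\Gamma$ evenly. The cuts contained in $\omega=E\setminus A$ form a space of dimension $k(A)-1$. Hence $k(A)=c(\omega)$ if $\omega$ is blocking, and $k(A)=c(\omega)+1$ otherwise. With $W(\omega)=t^{|\omega|}q^{c(\omega)}$, eq. (1.1) becomes

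$$Z=v^{|E|}\big[\Xi+(q-1)\Xi^0\big],\qquad \Xi=\sum_\omega W(\omega),\qquad \Xi^0=\sum_{\omega\ \text{not blocking}}W(\omega).\tag{2.1}$$

A *piece* is a nonempty edge set that is connected through sites, without the use of $w$. Each $\omega$ splits into maximal pieces, which we call its pieces. They have disjoint sets of sites, so $W$ is multiplicative over them. Also, $\omega$ is blocking exactly when one of its pieces is.

A circuit that crosses $\Gamma$ oddly either runs from one side of the strip to the other or winds around the strip. Every side-to-side path is such a circuit. Thus a blocking piece has at least $\min(L,m)$ edges, and a piece with fewer than $m$ edges is blocking exactly when it joins the two sides.

### B. Equation for the locus

In a disc where $\Xi$ and $\Xi^0$ have no zeros, define

$$h_{L,m}=\frac1m\ln\frac{\Xi}{\Xi^0}.\tag{2.2}$$

By (2.1), the zeros of $u^{|E|}Z$ in the disc are the solutions of

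$$m\,h_{L,m}\in\ln(1-q)+2\pi i\,\mathbb Z.\tag{2.3}$$

**Lemma 1.** *Suppose that $h_{L,m}$ converges locally uniformly in the disc, as $m\to\infty$, to a non-constant function $h_L$. Then $\mathcal B(L)=\{\operatorname{Re}h_L=0\}$ there.*

*Proof.* If $\operatorname{Re}h_L(x)\ne0$, then (2.3) fails near $x$ for all large $m$. If $\operatorname{Re}h_L(x)=0$, choose integers $k_m$ such that $y_m=[\ln(1-q)+2\pi ik_m]/m\to h_L(x)$. By Hurwitz's theorem, $h_{L,m}-y_m$ has a zero tending to $x$. ∎

### C. Correlation length

For real $q,K>0$, the probability that $A$ contains a circuit around the cyclic strip is $q\Xi^0/[\Xi+(q-1)\Xi^0]$. This decays at the exponential rate $h_L$. Altering the edges in a bounded number of columns changes probabilities by a factor bounded independently of $m$. The probability of a connection over distance $m$ therefore decays at the same rate, and the correlation length is $\xi_L=1/h_L$.

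Theorem 1 thus gives

$$\xi_L=q^{-1}e^{LK}\exp\big[O(Le^{-K})\big]\qquad(K\to\infty),\tag{2.4}$$

uniformly in $L$. For the ladder, the two leading eigenvalues in [2] give $h_2=qu^2+2qu^3+O(u^4)$, in agreement with (1.4).

## III. $\mathcal B_u$ NEAR ZERO TEMPERATURE

In this section we prove Theorem 1. Constants depend only on $q$ and may change from line to line.

### A. Cluster expansion

Regard pieces as polymers, incompatible when they share a site. We have $|W(\gamma)|\le(|t|\max(1,|q|))^{|\gamma|}$, and at most $C^n$ pieces with $n$ edges contain a given site. The Kotecký–Preiss theorem [11] therefore gives $r_1>0$ such that the following hold for $|t|\le r_1$.

- Neither $\Xi$ nor $\Xi^0$ vanishes.
- $\ln\Xi=\sum_X\Phi(X)$, summed over *clusters* $X$, that is, finite multisets of pieces whose union is connected through sites. The same sum over clusters with no blocking piece gives $\ln\Xi^0$.
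- $\Phi(X)$ is a numerical multiple of $\prod_{\gamma\in X}W(\gamma)$, and $\sum_{X\ni x}|\Phi(X)|\le1$ for each site $x$.

Each $\Phi(X)$ is a monomial in $t$, whose degree is the total number of edges in $X$. Comparison with $|t|=r_1$ gives

$$\sum_{X\ni x,\ \deg X\ge n}|\Phi(X)|\le(|t|/r_1)^n.\tag{3.1}$$

Now $mh_{L,m}$ is the sum over clusters that contain a blocking piece. Clusters of degree less than $m$ lift to the infinite strip, and the others are controlled by (3.1). Hence $h_{L,m}\to h_L$ uniformly for $|t|\le r_1/2$, for both boundary conditions. The limit $h_L$ is the corresponding sum on the infinite strip, modulo horizontal translations.

Clusters with two or more blocking pieces have degree at least $2L$. Therefore

$$|h_L-h_L^{(1)}|\le L(|t|/r_1)^{2L},\tag{3.2}$$

where $h_L^{(1)}$ collects the clusters with exactly one blocking piece $\gamma$. For a given $\gamma$ these form the term of $\ln\Xi$ linear in the blocking weight $W(\gamma)$. This term is $W(\gamma)$ times the ratio of the non-blocking partition functions without and with the sites of $\gamma$. Thus

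$$h_L^{(1)}=\sum_\gamma W(\gamma)\,e^{-\sum_{X\sim\gamma}\Phi(X)}=\sum_{(\gamma,\mathcal X)}W(\gamma)\prod_{X\in\mathcal X}\big(e^{-\Phi(X)}-1\big).\tag{3.3}$$

Here $X\sim\gamma$ means that $X$ has no blocking piece and shares a site with $\gamma$, and $\mathcal X$ runs over finite sets of such clusters.

### B. Factorization across the strip

We cut the sum (3.3) in the manner of Gallavotti's treatment of the Ising interface [12]. For $1\le\ell\le L$, layer $\ell$ consists of the edges between heights $\ell-1$ and $\ell$. Call it *simple* if it contains exactly one edge of $\gamma$ and no edge of any $X\in\mathcal X$. The simple layers partition the heights $\{0,\dots,L\}$ into intervals.

If the two sides are treated as distinct vertices, the number of independent circuits of $\gamma$ drops by exactly one, and the edges in simple layers become bridges. Each $X\in\mathcal X$ lies within one interval. The summand in (3.3) is therefore $q$, times $t$ for each simple layer, times one factor for each interval. The contents of the intervals can be chosen independently modulo translation, since the bridges fix their relative positions. Hence

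$$h_L^{(1)}=q\,t^L\sum_{\text{partitions}}\ \prod_{[i,j]}T(i,j).\tag{3.4}$$

Here $t^{j-i}T(i,j)$ is the total weight of the contents of an interval $[i,j]$ that has no simple layer inside it, with the ends of the adjoining bridges marked.

Suppose the part of $\gamma$ in the interval has $n$ edges. It has at most $n+1$ sites and $(n+1)^2$ markings. The sum of absolute values over $\mathcal X$ is at most $e^{n+1}$, because $1+|e^{-\Phi}-1|\le e^{|\Phi|}$. There are at most $C^n$ such parts. So $t^{j-i}T(i,j)$ is bounded on a fixed disc $|t|\le r_2$, uniformly in $i,j,L$.

Each non-simple layer costs at least two powers of $t$, so this function vanishes to order $2(j-i)$ at $t=0$. Also $T(j,j)=1$ at $t=0$. The Schwarz lemma gives

$$|T(j,j)-1|\le C|t|,\qquad |T(i,j)|\le(C|t|)^{j-i}\quad(i<j).\tag{3.5}$$

Let $P_j$ be the sum in (3.4) taken over partitions of $\{0,\dots,j\}$, with $P_{-1}=1$. Then

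$$\frac{P_j}{P_{j-1}}=T(j,j)+\sum_{i<j}T(i,j)\frac{P_{i-1}}{P_{j-1}}.$$

If all earlier ratios are within $1/2$ of $1$, then $|P_{i-1}/P_{j-1}|\le2^{j-i}$, and (3.5) gives $P_j/P_{j-1}=1+O(|t|)$. For small $|t|$ this closes the induction. Hence $h_L^{(1)}=qt^Le^{O(L|t|)}$.

In particular $|h_L^{(1)}|\ge|q||t|^L2^{-L-1}$. The error (3.2) is then $O(|t|)$ relative to $h_L^{(1)}$, uniformly in $L$. Substituting $t=u/(1-u)$ yields (1.4), and Lemma 1 identifies the locus.

### C. The $2L$ arcs

By Cauchy's estimate we may decrease $r$ so that $|ug_L'(u)|\le1/2$ for all $L$. On the circle $u=\rho e^{i\theta}$,

$$\arg h_L=\arg q+L(\theta+\operatorname{Im}g_L).$$

This has $\theta$-derivative at least $L/2$ and increases by $2\pi L$ in one turn. The circle therefore meets $\{\operatorname{Re}h_L=0\}$ in exactly $2L$ points, with angular gaps at most $2\pi/L$. By the implicit function theorem these points depend analytically on $\rho$. Letting $\rho\to0$ gives the stated angles. This proves Theorem 1. ∎

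## IV. ZERO-FREE REGIONS AT NON-CRITICAL TEMPERATURES

From now on $q>1$. For real $t>0$, the measure $\phi(\omega)=W(\omega)/\Xi$ is the random-cluster measure on $G^*$ with $p/(1-p)=qt$. Edges of $\omega$ are called open. We take $t<q^{-1/2}$, which is the subcritical range and corresponds to $K>K_c$. Constants may now depend on $q$ and $t$, but never on $L$ or $m$.

We use the standard properties of these measures [13]. They satisfy the FKG inequality. Conditioning on some edges leaves a random-cluster measure on the others. They increase with $t$ and with the boundary condition. Expectations are written $\phi[\,\cdot\,]$.

For an edge $e$, take all sites reached from the sites of $e$ by open paths through sites, including the sites of $e$ themselves. Let $D(e)$ be the set of edges incident to these sites. It increases with $\omega$.

**Lemma 2.** *There are $a,M,L_0>0$ such that $\phi[e^{a|D(e)|}]\le M$ for all $L,m\ge L_0$ and all edges $e$.*

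The proof is in the Appendix.

### A. Partition functions with forbidden pieces

Let $\mathcal P$ be a family of *forbidden* pieces such that any piece containing a forbidden piece is also forbidden. For $F\subseteq E$, let $\Xi_F^{\mathcal P}(t)$ be the sum of $W(\omega)$ over those $\omega\subseteq F$ with no forbidden piece. Put

$$R_F(z)=\Xi_F^{\mathcal P}(te^z)\big/\,\Xi_F^{\mathcal P}(t).\tag{4.1}$$

**Lemma 3.** *There are $\delta,C_1>0$ with $C_1\delta<1$ such that, for all $L,m\ge L_0$, all $\mathcal P$, all $e\in F\subseteq E$ and all $|z|<\delta$,*

$$R_F(z)\ne0,\qquad\left|\frac{R_F(z)}{R_{F\setminus e}(z)}-1\right|\le C_1|z|.\tag{4.2}$$

Related analyticity results are due to Ott [14] and to D'Alimonte and Gassmann [15]. We need a version that allows wired sides and forbidden pieces. The proof uses a disagreement coupling [16], in the spirit of the passage from couplings to zero-freeness of Shao and Shi [17].

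*Proof.* Set $C_1=2M/a$, and choose $\delta\le a/4$ with $C_1\delta\le1-e^{-a/4}$. We use induction on $|F|$, starting from $R_\emptyset=1$.

Let $\phi_F$ be the measure $\phi$ conditioned on the event that $\omega\subseteq F$ and no piece is forbidden. This event is decreasing, and $R_F(z)=\phi_F[e^{z|\omega|}]$.

We sample $\omega\sim\phi_F$, $\omega'\sim\phi_{F\setminus e}$ and $\bar\omega\sim\phi$ together, one edge at a time. Each edge is drawn from the three conditional laws using a common uniform variable. By FKG and monotonicity, $\omega$ and $\omega'$ are contained in $\bar\omega$ on the revealed edges.

First reveal the edges at the sites of $e$. Then reveal the edges at every site reached by a revealed $\bar\omega$-open edge, until no new site is reached. The revealed set is $D=D(e)$, evaluated in $\bar\omega$.

No open edge in $D$ shares a site with an edge outside $D$. Given what has been revealed, both $\omega$ and $\omega'$ therefore have the law $\phi_{F\setminus D}$ outside $D$. Hence

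$$R_F-R_{F\setminus e}=\mathbb E\Big[\big(e^{z|\omega\cap D|}-e^{z|\omega'\cap D|}\big)R_{F\setminus D}\Big].$$

The difference of exponentials has modulus at most $|z||D|e^{|z||D|}$. The induction hypothesis gives $|R_{F\setminus D}/R_{F\setminus e}|\le e^{a|D|/4}$. By Lemma 2,

$$\left|\frac{R_F}{R_{F\setminus e}}-1\right|\le|z|\,\mathbb E\big[|D|e^{a|D|/2}\big]\le\frac{2M}{a}|z|<1.$$

This proves (4.2). ∎

### B. The disordered phase

Eq. (1.1) can also be written as

$$Z=q^{|V|}\sum_A(v/q)^{|A|}q^{c(A)},$$

with circuits now counted in $G$. The graph $G_{L,m}$ is $G^*_{L+1,m}$ with $w$ deleted. Thus $Z/q^{|V|}$ is a partition function $\Xi_F^\emptyset$, evaluated at the parameter $v/q$.

For $0<K<K_c$ we have $v/q<q^{-1/2}$. Lemma 3 then gives a fixed disc about $K$ that is free of zeros for all sufficiently large $L$ and $m$. This proves the case $K<K_c$ of Theorem 3, and shows that $K\notin\mathcal B_\infty$.

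## V. $\mathcal B_K$ IN THE ORDERED PHASE

Fix $K>K_c$ and let $m\ge L\ge L_0$. We work at the coupling $K+s$, with $s$ in a small disc $\Delta$ about $0$. This disc will be shrunk finitely many times, independently of $L$ and $m$. Write $t(K+s)=t(K)e^z$. Then $z$ is analytic in $s$, real for real $s$, and $|z|\le C|s|$.

By Lemma 3, neither $\Xi$ nor $\Xi^0$ vanishes. So $h_{L,m}(K+s)$ is analytic in $\Delta$, and we take the branch that is real at $s=0$.

### A. A sum over blocking pieces

Number the edges $e_1,e_2,\dots$. Let $\mathcal P_j$ be the family of blocking pieces that contain one of $e_1,\dots,e_j$, and put $\Xi^{(j)}=\Xi_E^{\mathcal P_j}$. Then $\Xi^{(0)}=\Xi$ and $\Xi^{(|E|)}=\Xi^0$.

A configuration counted in $\Xi^{(j-1)}$ but not in $\Xi^{(j)}$ has a unique piece $\gamma\in\mathcal P_j\setminus\mathcal P_{j-1}$. The rest of it is an allowed configuration on $E\setminus\bar\gamma$, where $\bar\gamma$ is the set of edges incident to the sites of $\gamma$. Therefore

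$$\pi_j(s):=1-\frac{\Xi^{(j)}}{\Xi^{(j-1)}}=\sum_{\gamma\in\mathcal P_j\setminus\mathcal P_{j-1}}\mu(\gamma)\,e^{f_\gamma(s)}.\tag{5.1}$$

Here $\mu(\gamma)$ is the probability at coupling $K$ that $\gamma$ is a piece, given that no piece lies in $\mathcal P_{j-1}$. The exponent is

$$f_\gamma=z|\gamma|+\ln\big(R_{E\setminus\bar\gamma}/R_E\big),$$

with $R$ formed from $\mathcal P_{j-1}$. It is analytic in $s$ and real for real $s$. Since $|\bar\gamma|\le8|\gamma|$, Lemma 3 gives the first of the bounds

$$|f_\gamma(s)|\le C|s||\gamma|\le\frac a2|\gamma|,\qquad\sum_{\gamma\in\mathcal P_j\setminus\mathcal P_{j-1}}\mu(\gamma)e^{a|\gamma|}\le M.\tag{5.2}$$

The last follows from FKG and Lemma 2.

Blocking pieces have at least $L$ edges, so $|\pi_j|\le Me^{-aL/2}$. We increase $L_0$ so that this is at most $1/2$. Then

$$mh_{L,m}(K+s)=-\sum_j\ln(1-\pi_j(s)),\qquad |h_{L,m}(K+s)|\le4MLe^{-aL/2}.\tag{5.3}$$

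The next lemma concerns real couplings only. It is proved in the Appendix.

**Lemma 4.** *(i) For each real $K>K_c$, we have $h_{L,m}(K)=e^{-L\sigma(K)+o(L)}$ uniformly in $m\ge L^2$. (ii) On each compact subinterval of $(K_c,\infty)$, the difference quotients of $\sigma$ are bounded below by a positive constant.*

For the rest of this section let $m\ge L^2$. Let $\nu$ be the probability measure on blocking pieces proportional to $\mu$. By (5.3), the total mass of $\mu$ is $mh_{L,m}(K)[1+O(e^{-aL/2})]$, which is at least $me^{-CL}$ by Lemma 4. With (5.2) this gives $\nu[e^{a|\gamma|}]\le e^{CL}$. Jensen's inequality then yields

$$\nu\big[e^{b|\gamma|}\big]\le e^{CbL}\qquad(0\le b\le a).\tag{5.4}$$

Replacing $-\ln(1-\pi_j)$ by $\pi_j$ in (5.3) causes an error at most $Me^{-aL/2}\sum_j|\pi_j|$. After shrinking $\Delta$, we obtain

$$\frac{h_{L,m}(K+s)}{h_{L,m}(K)}=\nu\big[e^{f_\gamma(s)}\big]+O(e^{-aL/4}),\qquad\big|\nu[e^{f_\gamma(s)}]\big|\le e^{CL|s|}.\tag{5.5}$$

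For real $s$ every $\pi_j$ is nonnegative, so the error is also relatively small. Lemma 4 then gives

$$\nu\big[e^{f_\gamma(s)}\big]=e^{-L[\sigma(K+s)-\sigma(K)]+o(L)}\qquad(s\ \text{real}).\tag{5.6}$$

### B. The scaling limit

**Lemma 5.** *If $\sigma$ is differentiable at $K$, then as $L\to\infty$,*

$$h_{L,m}(K+\zeta/L)/h_{L,m}(K)\to e^{-\sigma'(K)\zeta},$$

*uniformly in $m\ge L^2$ and for $\zeta$ in compact sets.*

*Proof.* Write $\sigma'=\sigma'(K)$. By (5.2) and Cauchy's estimate, $|f_\gamma''|\le C|\gamma|$ in a smaller disc. Hence

$$f_\gamma(s)=sY_\gamma+O(|s|^2|\gamma|),$$

with $Y_\gamma$ real. By (5.4) there is $\kappa$ such that $\nu(|\gamma|>\kappa L)\to0$.

Fix $\varepsilon>0$. For small $s>0$, Markov's inequality and (5.6) give

$$\nu\big(Y_\gamma\ge(\varepsilon-\sigma')L,\ |\gamma|\le\kappa L\big)\le\exp\Big(L\big[\sigma(K)-\sigma(K+s)+s\sigma'-s\varepsilon+C\kappa s^2\big]+o(L)\Big).$$

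The square bracket is $-s\varepsilon+o(s)$, which is negative for a suitable fixed $s$. The opposite deviation is handled with $s<0$. Thus $Y_\gamma/L\to-\sigma'$ in $\nu$-probability, and so $f_\gamma(\zeta/L)\to-\sigma'\zeta$ in $\nu$-probability.

By (5.2) and (5.4), $e^{f_\gamma(\zeta/L)}$ has bounded second moment. Its expectation therefore converges to $e^{-\sigma'\zeta}$. The claim follows from (5.5), with local uniformity in $\zeta$ supplied by Vitali's theorem. ∎

### C. The locus at infinite length

We first show that $h_{L,m}$ converges as $m\to\infty$. At real coupling, deleting an edge changes $\Xi$ and $\Xi^0$ by a factor between $1$ and $1+qt$. Deleting $L-1$ edges turns either closed strip into the same open strip. The open-strip partition functions are multiplicative in the length up to bounded factors.

By subadditivity, $h_{L,m}$ therefore converges at real points, with the same limit for both boundary conditions. By (5.3) and Vitali's theorem it converges locally uniformly in $\Delta$ to an analytic function $h_L$.

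Lemmas 4 and 5 are uniform in $m$, and $\sigma$ is differentiable by [10]. This gives (1.5). In particular $h_L$ is not constant for large $L$, and Lemma 1 identifies the locus.

Since $h_L(K)>0$, the rescaled locus is the set where the ratio in (1.5) is purely imaginary. By Hurwitz's theorem it converges locally to $\{\operatorname{Re}e^{-\sigma'\zeta}=0\}$. This is the family of lines in Theorem 2(a).

### D. Area of the limit set

It remains to prove Theorem 2(b). For $s=x+iy$, the bound on $f_\gamma''$ and the reality of $f_\gamma'(x)$ give

$$\operatorname{Re}f_\gamma(s)\le f_\gamma(x)+Cy^2|\gamma|.$$

By (5.2), (5.4) and (5.6), the probability measure proportional to $e^{f_\gamma(x)}\nu(\gamma)$ also satisfies (5.4), for $b\le a/2$. Hence $|\nu[e^{f_\gamma(s)}]|\le\nu[e^{f_\gamma(x)}]\,e^{Cy^2L}$.

Consider the subharmonic functions

$$\psi_L(s)=L^{-1}\ln|h_L(K+s)/h_L(K)|.$$

They are uniformly bounded above and vanish at $0$. By (5.5) and (5.6), for small $s$,

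$$\limsup_{L\to\infty}\psi_L(s)\le\sigma(K)-\sigma(K+x)+Cy^2=-\sigma'x+o(|s|).$$

By the compactness theorem for subharmonic functions [18], a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\psi$. It satisfies $\psi(0)\ge0$ and obeys the same upper bound almost everywhere.

Put $\chi_\rho(s)=\psi(\rho s)/\rho+\sigma'\operatorname{Re}s$. This is subharmonic and nonnegative at $0$, and it is at most $o(1)$ on $|s|\le2$ as $\rho\to0$. The sub-mean-value inequality gives $\chi_\rho\to0$ in $L^1(|s|<2)$. The Riesz representation then gives $\nabla\chi_\rho\to0$ in $L^1(|s|<1)$.

Near a point outside $\mathcal B_\infty$, the function $\operatorname{Re}h_L$ has a constant sign for each large $L$. The Schwarz–Pick lemma then bounds $|h_L'/h_L|$ independently of $L$, so $\psi$ is locally constant there. Thus $|\nabla\chi_\rho|=\sigma'>0$ on the set

$$\{|s|<1:\ K+\rho s\notin\mathcal B_\infty\}.$$

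The area of this set must tend to zero. This completes the proof of Theorem 2. ∎

## VI. STRIPS OF FINITE LENGTH

We now prove Theorem 3 for $K>K_c$. The analyticity of $\sigma$ is not needed here.

### A. $\sigma(K)>\alpha$

If $m<L^2$, eq. (5.3) gives $|mh_{L,m}|\le4ML^3e^{-aL/2}$ throughout $\Delta$. If $m\ge L^2$, Lemma 4 and (5.5) give

$$|mh_{L,m}(K+s)|\le\exp\big(L[\alpha-\sigma(K)+C|s|+o(1)]\big).$$

In both cases $mh_{L,m}\to0$ uniformly in a fixed disc. Since $1-q\ne1$, eq. (2.3) eventually has no solution there.

### B. $\sigma(K)\le\alpha$

Here $\alpha>0$, so eventually $m\ge L^2$. By Lemma 4(ii), $\sigma$ is strictly increasing and hence differentiable almost everywhere. Choose $K'\in(K_c,K)$, as close to $K$ as desired, at which it is differentiable. Then $\sigma(K')<\alpha$, and so

$$N_L=mh_{L,m}(K')\to\infty.$$

Choose integers $k_L$ such that $[\ln(1-q)+2\pi ik_L]/N_L\to i$. The function $e^{-\sigma'(K')\zeta}$ takes the value $i$ at $\zeta_0=-i\pi/(2\sigma'(K'))$. By Lemma 5 and Hurwitz's theorem, eq. (2.3) has a solution at $K'+(\zeta_0+o(1))/L$.

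Letting $K'\uparrow K$ completes the proof. ∎

### C. Dependence on the order of the transition

For $1<q\le4$ the transition is continuous [19], and $\sigma(K)\to0$ as $K\downarrow K_c$. For every finite $\alpha>0$, the zeros then accumulate on an interval $[K_c,K_\alpha]$ of positive length, with $\sigma(K_\alpha)=\alpha$. For example, when $q=2$ Onsager's formula $\sigma=K+\ln\tanh(K/2)$ [5] determines $K_\alpha$, and (1.6) holds with $\sigma'=1+1/\sinh K$.

For $q>4$ the transition is discontinuous [20], and $\sigma(K_c+)>0$. The interval then opens only when $\alpha$ exceeds this threshold.

## VII. SUMMARY AND CONCLUSIONS

We have described the singular locus of the Potts ferromagnet on cyclic and Möbius strips of arbitrary width through a single analytic function $h_L$. For real couplings, $h_L$ is the inverse correlation length of the strip.

The four branches found for the ladder in [2] become $2L$ arcs, which fill a fixed disc about $u=0$. The same pattern persists through the whole ordered phase, with the spacing $\pi/L$ in $\operatorname{Im}K$ replaced by $\pi/(L\sigma'(K))$. For $q>1$, the positive couplings approached by the loci $\mathcal B_K(L)$ are exactly those with $K\ge K_c$.

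This is consistent with an analytic bulk free energy for $K>K_c$. The two competing branches of the free energy per site differ by $h_L/L$, which is exponentially small. Theorem 3 gives the exact rate of growth of the length at which their competition produces zeros near a given coupling.

We have not treated the antiferromagnet or the shape of the locus at $K_c$ itself. Outside the disc of Theorem 1 we require $q>1$. There we prove that $\mathcal B_\infty$ has density one at each ordered coupling, but not that it contains a full neighborhood of it.

## APPENDIX

We use the following result of Beffara and Duminil-Copin [9] and Alexander [21], in the form recorded in Sec. 2 of [22]. For $q\ge1$ and subcritical $p$, there are $C,b>0$ such that for every square box $\Lambda\subset\mathbb Z^2$ and every boundary condition $\eta$,

$$\phi_\Lambda^\eta(x\leftrightarrow y\ \text{by an open path in }\Lambda)\le Ce^{-b|x-y|}.\tag{A1}$$

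The measure $\phi_\infty$ is the increasing limit of the free measures on boxes. FKG gives $\phi_\infty(0\leftrightarrow(0,n))\le e^{-\sigma n}$. FKG and reflection symmetry also give $\phi_\infty(0\leftrightarrow(x_1,x_2))^2\le\phi_\infty(0\leftrightarrow(0,2x_2))$. Hence

$$\phi_\infty(x\leftrightarrow y)\le e^{-\sigma|x_2-y_2|}.\tag{A2}$$

### A. Proof of Lemma 2

Partition the sites into rectangular blocks with sides between $N$ and $2N$, and take $L_0=10N$. Call a block *bad* if an open path through sites leads from it to distance $N$. This event is determined inside a square box of side $5N$ contained in the strip.

By (A1), its probability given all edges outside the box is at most some $\varepsilon_N$, with $\varepsilon_N\to0$. Each box overlaps a bounded number of others. So any $k$ given blocks are all bad with probability at most $\varepsilon_N^{k/C}$, where $C$ does not depend on $N$.

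Suppose that the sites joined to a given site number $n>25N^2$. They meet a connected family of at least $n/4N^2$ blocks, all of them bad. There are at most $C^k$ connected families of $k$ blocks containing a given block. For large $N$, summation gives an exponential tail for $n$, and hence for $|D(e)|$. ∎

### B. Proof of Lemma 4(i)

Recall that $e^{-mh_{L,m}}=\phi(\text{no piece is blocking})$. Fix a small $\varepsilon>0$.

*Lower bound.* Choose $k$, and then $N$, so that the free measure on a box of radius $N$ connects its center to the point $k$ steps above it with probability at least $e^{-(\sigma+\varepsilon)k}$. Chain at most $L/k$ translates of this event by FKG, and open a bounded number of edges at the two ends.

This shows that a section of $L$ columns is crossed from side to side with probability at least $p_L=C^{-1}e^{-(\sigma+\varepsilon)L}$, whatever the configuration outside it. The strip contains $\lfloor m/(L+1)\rfloor$ disjoint sections. Hence $h_{L,m}\ge p_L/(2L+2)$.

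*Upper bound.* By (5.1), (5.3) and FKG,

$$h_{L,m}\le4L\max_e\phi(e\text{ lies in a blocking piece}).$$

By Lemma 2, for a suitable $\kappa$ the piece has more than $\kappa L$ edges with probability at most $Me^{-\sigma L}$. A smaller blocking piece joins the two sides, because $m\ge L^2$. It therefore crosses vertically a fixed rectangle $\Lambda$ of width $2\kappa L+O(1)$ lying between the heights $\varepsilon L$ and $(1-\varepsilon)L$. Call this crossing event $\mathcal A$.

Let $\Lambda'$ be $\Lambda$ enlarged by $\varepsilon L/2$ in each direction. Let $\mathcal C$ be the event that an open path joins $\Lambda$ to $\partial\Lambda'$. Such a path runs from the center to the boundary of some box of radius about $\varepsilon L/8$ lying between $\Lambda$ and $\partial\Lambda'$. By (A1) and a union bound, $\phi(\mathcal C\mid\mathcal A)\le1/2$ for large $L$.

Now reveal the exterior of $\Lambda'$ and the open clusters of $\partial\Lambda'$. If $\mathcal C$ fails, the unrevealed region contains $\Lambda$ and carries a free measure, which is dominated by $\phi_\infty$. With (A2),

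$$\phi(\mathcal A)\le2\phi(\mathcal A\setminus\mathcal C)\le2\phi_\infty(\mathcal A)\le CL^2e^{-\sigma(1-2\varepsilon)L}.$$

Letting $\varepsilon\to0$ in the two bounds proves the claim. ∎

### C. Proof of Lemma 4(ii)

We follow the Hamming-distance argument of Grimmett and Piza [23]. Let $\phi_\Lambda$ be the free measure on a large box. By monotonicity, Lemma 2 applies to it uniformly for $t$ in a compact subinterval of $(0,q^{-1/2})$.

Let $H$ be the least number of closed edges on a path from $0$ to $(0,n)$. If $H\le k$, there is a chain of at most $k+1$ distinct open clusters, starting with that of $0$, each adjacent to the previous one, with at least $n$ vertices in total. Reveal these clusters in turn and apply Lemma 2 to each. This gives

$$\phi_\Lambda(H\le k)\le e^{-bn}M_1^{k+1}$$

for some constants $b,M_1>0$. Hence $\phi_\Lambda[H]\ge b'n$ for large $n$, with $b'>0$.

The function $|\omega|+H$ is increasing. By FKG,

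$$t\frac{d}{dt}\ln\phi_\Lambda(H=0)=\phi_\Lambda\big[|\omega|+H\,\big|\,H=0\big]-\phi_\Lambda\big[|\omega|\big]\ge\phi_\Lambda[H]\ge b'n.$$

Integrate in $t$, then let $\Lambda\uparrow\mathbb Z^2$ and $n\to\infty$. This shows that $\sigma$ decreases at rate at least $b'$ as a function of $\ln t$. Since $d\ln t/dK<-1$, the claim follows. ∎
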